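\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bc}{\mathbf c}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The lifting property implies transversality]{The lifting property implies transversality for attracting and parabolic cycles}
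\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin, Shen and van Strien proved that, in a family of locally defined holomorphic maps with a lifting property, a hyperbolic or non-degenerate parabolic cycle which attracts the marked orbit either unfolds transversally or persists with constant multiplier. We show that the second alternative never occurs, that non-degeneracy follows from the lifting property, and that it suffices to lift motions of the marked orbit alone. With several marked orbits, the limit cycles unfold versally and independently, whatever their parabolic multiplicities. For irrationally indifferent cycles the lifting property is not sufficient, but we prove transversality for additive families with a strict separation property.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that the orbit of a singular value of a holomorphic map converges to a cycle, and take this singular value as a parameter. Does the multiplier of the cycle have non-zero derivative? If the cycle is parabolic, must it be non-degenerate and bifurcate generically?

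For maps defined only on part of the plane, Levin, Shen and van Strien \cite{LSvS} studied transversality under a \emph{lifting property}: the successive lifts of a holomorphic motion exist over a fixed disc and stay bounded. They assume this property for the marked orbit together with a local basin of the cycle, and they assume that the cycle is hyperbolic or non-degenerate parabolic. Their conclusion is that either transversality holds, or the cycle persists with constant multiplier.

Our Main Theorem answers both questions affirmatively, assuming the lifting property for the marked orbit only. There is no hypothesis on the type of the cycle, and no alternative in the conclusion. It is a special case of Theorem~\ref{thm:several}, which allows several marked orbits, several cycles and degenerate parabolic points.

For quadratic polynomials the answers are due to Douady and Hubbard \cite{DH}. Levin \cite{Le} and Epstein \cite{Ep2} proved that multipliers of non-repelling cycles are independent in spaces of polynomials and rational maps, and Epstein's form of the Fatou--Shishikura inequality \cite{Ep1} counts parabolic cycles with multiplicity. Their proofs push forward quadratic differentials and need a globally defined map. We claim nothing new for rational maps. The lifting method was developed for finite marked sets in \cite{LSvS1}, and Chen, Jiang and Keen \cite{CJK1,CJK2} applied it to meromorphic maps with an asymptotic value which is a prepole. To our knowledge, \cite{LSvS} is the strongest earlier result deriving transversality from the lifting property when the marked orbit is infinite.

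From \cite{LSvS1,LSvS} we take the transfer operator and the idea of averaging successive lifts. The new step is to let the parameter vary along the orbit. The lifting property passes to the compositions $G_{w_1}\circ\dots\circ G_{w_N}$. It forces the set of $(w_1,\dots,w_N)$ for which the parabolic points persist to be smooth, of the dimension predicted by first order calculus. We show that if transversality failed, this set would be too large to exist.

\subsection{Organisation of this paper}
The results are stated in \S\ref{sec:results}. In \S\ref{sec:outline} they are reduced to three statements, which are proved in \S\S\ref{sec:A}--\ref{sec:C}. Irrationally indifferent cycles are treated in \S\ref{sec:elliptic}.

\section{Statement of results}\label{sec:results}

\subsection{Marked maps and their deformations}
Let $U\subset\C$ and $W\subset\C^\nu$ be open. Let $(w,z)\mapsto G_w(z)$ be holomorphic on $W\times U$, with $DG_w(z)\ne0$ everywhere, where $D=\partial/\partial z$. Fix $\bc=(c^1,\dots,c^\nu)\in W$ and put $g=G_{\bc}$. We call $(g,G)_W$ a \emph{local holomorphic deformation} if all the points $c^i_n=g^{n-1}(c^i)$, $n\ge1$, are defined and the set $P$ of these points has compact closure in $U$. For $\nu=1$ this is the setting of \cite{LSvS}, and we write $c_n=c^1_n$. Our standing assumption is:
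\begin{equation}\label{star}
\text{the $\nu$ marked orbits are infinite and disjoint, and each converges to a cycle.}\tag{$*$}
\end{equation}

Let $\cO=\{a_0,\dots,a_{q-1}\}$ be one of the limit cycles and $\kappa=Dg^q(a_0)\neq0$ its multiplier. Clearly $|\kappa|\le1$. By a theorem of P\'erez-Marco \cite{PM1,PM2}, no infinite orbit of a holomorphic germ converges to an irrationally indifferent fixed point. So there are two cases, and in each we define integers $r=r(\cO)$ and $d=d(\cO)$.
\begin{itemize}
\item $\cO$ is \emph{hyperbolic attracting}: $0<|\kappa|<1$. We put $r=1$ and $d=2$.
\item $\cO$ is \emph{parabolic}: $\kappa$ is a primitive $p$-th root of unity. Then $g^{pq}(z)-z$ vanishes at $a_0$ to a finite order $d+1=rp+1$, see \cite[\S10]{Mi}. The cycle is \emph{non-degenerate} if $r=1$.
\end{itemize}

\subsection{Lifts of holomorphic motions}
A \emph{holomorphic motion} of a set $X$ over $\D_\eps=\{|\lambda|<\eps\}$ is a family of injections $h_\lambda\colon X\to\C$, holomorphic in $\lambda$, with $h_0=\mathrm{id}$. Its \emph{speed} is $\frac{d}{d\lambda}h_\lambda|_{\lambda=0}$. For a function $h$ on $P$ we write $h(\bc)=(h(c^1),\dots,h(c^\nu))$.

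\begin{definition}[\cite{LSvS1,LSvS}]
A motion $\hat h_\lambda$ of $P$ is the \emph{lift} of a motion $h_\lambda$ if
\[
G_{h_\lambda(\bc)}(\hat h_\lambda(x))=h_\lambda(g(x))\qquad\text{for all }x\in P.
\]
The deformation has the \emph{lifting property for $P$} if, for every holomorphic motion $h^{(0)}_\lambda$ of $P$, the successive lifts $h^{(n)}_\lambda$ exist over a common disc $\D_\eps$ and are bounded uniformly in $n\geq 0$, $\lambda\in\D_\eps$ and $x\in P$.
\end{definition}

\subsection{The Main Theorem}
For $\nu=1$ put $Q(z)=\frac{d}{dw}G^q_w(z)|_{w=c_1}$. If $\kappa\ne1$, let $\kappa(w)$ be the multiplier of the continuation of $\cO$. Implicit differentiation gives
\begin{equation}\label{kappa'}
(1-\kappa)\,\kappa'(c_1)=D^2g^q(a_0)Q(a_0)-Q'(a_0)(\kappa-1).
\end{equation}

\begin{mainthm}
Let $\nu=1$. Suppose that the orbit $P$ of $c_1$ is infinite and converges to a cycle $\cO$, and that $(g,G)_W$ has the lifting property for $P$. Then $\cO$ is hyperbolic attracting or non-degenerate parabolic, and
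\begin{equation}\label{trans}
D^2g^q(a_0)Q(a_0)\ne Q'(a_0)(\kappa-1).
\end{equation}
Thus $\kappa'(c_1)\neq0$ if $\kappa\ne1$, and $Q(a_0)\ne0$ if $\kappa=1$.
\end{mainthm}

The lifting property for a larger invariant set implies the lifting property for $P$, see \cite[\S2.2]{LSvS}. So our hypotheses are weaker than those of the Main Theorem of \cite{LSvS}, and the persistence alternative of that theorem never occurs.

\subsection{Several marked orbits}
We identify a vector field $v(z)\partial_z$ with the function $v$, and write
\[
g^*v=\frac{v\circ g}{Dg},\qquad Y_u=\frac{\partial_uG_w|_{w=\bc}}{Dg}\quad(u\in\C^\nu),
\]
where $\partial_u$ is the derivative with respect to $w$ in the direction $u$. If $F(z)=z+\alpha z^{d+1}+O(z^{d+2})$, then for every integer $s$,
\begin{equation}\label{shift}
F^*z^s-z^s=(s-d-1)\,\alpha z^{s+d}+O(z^{s+d+1}).
\end{equation}

Consider the space of germs of holomorphic vector fields along a limit cycle $\cO$. Let $H(\cO)$ be its quotient by the span of the coboundaries $g^*v-v$ and of the germs vanishing to order at least $d(\cO)$ at every point of $\cO$. Coboundaries come from changes of coordinate, so $H(\cO)$ is the space of first order unfoldings of $\cO$. For example, for $g(z)=z+z^{d+1}$ it describes the versal unfolding $g(z)+\sum_{s<d}\epsilon_sz^s$.

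\begin{theorem}\label{thm:several}
Assume \eqref{star} and the lifting property for $P$. Let $\cO_1,\dots,\cO_k$ be the distinct limit cycles of the marked orbits. Then:
\begin{enumerate}
\item the map $\C^\nu\to H(\cO_1)\oplus\dots\oplus H(\cO_k)$, $u\mapsto[Y_u]$, is surjective;
\item every attracting petal at every point of a parabolic cycle $\cO_i$ meets $P$.
\end{enumerate}
\end{theorem}

The next lemma translates (1). It gives $\sum r(\cO_i)\le\nu$. It also shows that, when the cycles are non-degenerate, the linear forms $\partial_u\kappa$ (for cycles with $\kappa\ne1$) and $\partial_uG^q_w(a_0)$ (for cycles with $\kappa=1$) are independent.

\begin{lemma}\label{lem:H}
Let $\cO$ be any cycle with $\kappa\neq0$. There is a non-zero linear functional $\mu$ on germs along $\cO$ with $\mu(g^*v)=\mu(v)$ and the following properties.
\begin{itemize}
\item If $\kappa=1$, it depends only on the values on $\cO$, and $\mu(Y_u)=\partial_uG_w^q(a_0)$.
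\item If $\kappa\ne1$, it depends only on the $1$-jets on $\cO$, and $\mu(Y_u)=\partial_u\kappa/\kappa$.
\end{itemize}
If $\cO$ is a limit cycle, then $\mu$ descends to $H(\cO)$, and $\dim H(\cO)=r(\cO)$.
\end{lemma}

\begin{proof}
Let $\Sigma R$ be the germ at $a_0$ of $\sum_{i<q}(g^*)^iR$. Then $\Sigma$ is onto, $\Sigma(g^*v-v)=(g^q)^*v-v$, and $\Sigma Y_u=\partial_uG_w^q/Dg^q$. If $\kappa=1$, put $\mu(R)=\Sigma R(a_0)$. If $\kappa\ne1$, choose a coordinate $\zeta$ at $a_0$ in which $g^q(\zeta)=\kappa\zeta+O(\zeta^3)$, and put $\mu(R)=(\Sigma R)'(0)$ in this coordinate. The stated properties follow directly; note that $d\ge2$ for a limit cycle with $\kappa\neq1$.

Modulo coboundaries, $R$ equals the germ which is $\Sigma R$ at $a_0$ and $0$ at the other points of $\cO$. Hence $H(\cO)$ is the cokernel of $(g^q)^*-1$ on germs modulo $(z-a_0)^d$. On this space $(g^q)^*$ is triangular, with diagonal entries $\kappa^{s-1}$, $0\le s<d$. It is diagonalisable: in the attracting case the two entries differ, and in the parabolic case its $p$-th power is the identity by \eqref{shift}. Exactly $r$ of the entries equal $1$.
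\end{proof}

\subsection{The hypotheses are needed}

\begin{example}
Let $G_w(z)=w+\kappa(z-w)$, so that $P=\{c_1\}$. Every motion is its own lift, and the multiplier is constant. So the marked orbit has to be infinite.
\end{example}

\begin{example}\label{ex:rot}
Let $G_w(z)=\kappa z$ be an irrational rotation and $c_1\ne0$. The lifts are $h^{(n)}_\lambda(x)=\kappa^{-n}h_\lambda(\kappa^nx)$. So the lifting property holds for every bounded invariant set, while the multiplier at $0$ is constant. Thus the lifting property does not give transversality for all non-repelling cycles.
\end{example}

\begin{example}
In \cite[\S2.4]{LSvS} the family $w\sin z$ is used to show that a non-degeneracy assumption is needed: for a certain $w$ it has a degenerate parabolic cycle $\{a,-a\}$ with $Q(a)=0$. By the Main Theorem, the lifting property fails at that parameter.

For an attracting cycle $\{a,-a\}$ of this family the failure can be seen directly. Since $Y_1$ is odd, lifting a motion with speed $v$ divides $v(a)+v(-a)$ by $Dg(a)$, so the speeds of the lifts of $z+\lambda$ are unbounded. Hence the lifting property stated for odd maps in \cite[\S2.3]{LSvS} does not hold for arbitrary motions at these symmetric cycles. Symmetric cycles are excluded from the transversality statement for odd maps in \cite[\S2.6]{LSvS}.
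\end{example}

\subsection{Irrationally indifferent cycles in additive families}
In view of Example~\ref{ex:rot}, such cycles need an extra hypothesis. Let $\Omega,V\subset\C$ be bounded open sets with $0\in\overline\Omega$, and let $f\colon\Omega\setminus\{0\}\to V\setminus\{0\}$ be an unbranched holomorphic covering. The class $\mathcal F$ of \cite{LSvS} consists of such maps with $V\supset B(0,\diam\Omega)\supset\Omega$. Transversality for the attracting and parabolic cycles of $f+c$ is proved in \cite[\S2.5]{LSvS}. Under strict separation we complete the range $0<|\kappa|\le1$.

\begin{theorem}\label{thm:elliptic}
Suppose that $V\supset\overline{B(0,\diam\Omega)}$ and $c\in\overline\Omega$. If $\cO\subset\Omega\setminus\{0\}$ is a cycle of $f+c$ with $|\kappa|=1$ and $\kappa\ne1$, then $\kappa'(c)\ne0$.
\end{theorem}

\begin{example}
The theorem applies to the family $be^{-1/|x|^\ell}+c$, with $\ell\ge1$ and $b>2(e\ell)^{1/\ell}$, which has a flat critical point. Take $\Omega^+=\{|\arg z|<\pi/(2\ell),\ \re z^{-\ell}>1/\ell\}$ and $\Omega=\Omega^+\cup(-\Omega^+)$, and let $f(\pm z)=b\exp(-z^{-\ell})$ for $z\in\Omega^+$. Then $V=B(0,be^{-1/\ell})$ and $\diam\Omega\le2\ell^{1/\ell}<be^{-1/\ell}$.
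\end{example}

We do not know whether the lifting property alone gives transversality for a Cremer cycle contained in $\overline P$.

\section{Outline of the proof}\label{sec:outline}

Until the end of \S\ref{sec:C} we assume \eqref{star} and the lifting property for $P$.

\subsection{Passing to compositions}
For $\bw=(w_1,\dots,w_N)\in W^N$ near $\bw_0=(\bc,\dots,\bc)$, put $\Phi_\bw=G_{w_1}\circ\dots\circ G_{w_N}$ on a neighbourhood of $\overline P$. By the chain rule,
\begin{equation}\label{chain}
\frac{\partial_\bu\Phi_\bw|_{\bw=\bw_0}}{Dg^N}=\sum_{j=1}^N(g^*)^{N-j}Y_{u_j}.
\end{equation}

\begin{lemma}\label{lem:iterate}
After a holomorphic change of parameter, $\Phi_\bw$ is a local holomorphic deformation of $g^N$ with the $N\nu$ marked points $c^i_j$, $1\le j\le N$. It satisfies \eqref{star} and has the lifting property for the same set $P$.
\end{lemma}

\begin{proof}
Put $\Xi^i_j(\bw)=G_{w_1}\circ\dots\circ G_{w_{j-1}}(w^i_j)$. Then $\Xi^i_j(\bw_0)=c^i_j$. The Jacobian of $\Xi$ at $\bw_0$ is triangular with diagonal entries $Dg^{j-1}(c^i)\neq0$, so we may use $\Xi(\bw)$ as the parameter. Condition \eqref{star} is clear.

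Let $h_\lambda^{(n)}$ be the lifts of a motion $h_\lambda$, and put $w_j=h_\lambda^{(j-1)}(\bc)$. By induction,
\[
h_\lambda\circ g^j=G_{w_1}\circ\dots\circ G_{w_j}\circ h^{(j)}_\lambda.
\]
Hence $\Xi^i_j(\bw)=h_\lambda(c^i_j)$, and $h^{(N)}_\lambda$ is the lift of $h_\lambda$ for the new family. By the Schwarz lemma, $h^{(n)}_\lambda\to\mathrm{id}$ as $\lambda\to0$, uniformly in $n$ and on $P$. So over a smaller disc the motions $h_\lambda^{(Nn)}$ stay in the domain of the new family, and they are its successive lifts.
\end{proof}

\subsection{The three steps}
Call the deformation \emph{reduced} if all limit cycles are fixed points and the parabolic ones have multiplier $1$. In that case let $\Pi$ be the set of parabolic limit points and $\Gamma$ the set of attracting ones. Write $\kappa_a$ for the multiplier at $a\in\Gamma$. At $a\in\Pi$ write
\[
g(z)=z+\alpha_a(z-a)^{d_a+1}+\cdots,\qquad\alpha_a\neq0.
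\]
Let $J_a$ be the space of germs at $a$ modulo $(z-a)^{d_a}$, and $J=\bigoplus_{a\in\Pi}J_a$. By \eqref{shift}, $g^*$ acts as the identity on $J$, so $H(\{a\})=J_a$.

By the Weierstrass preparation theorem, near $(\bc,a)$,
\begin{equation}\label{weier}
G_w(z)-z=E_a(w,z)\Big((z-b_a(w))^{d_a+1}+\sum_{s=0}^{d_a-1}\epsilon_{a,s}(w)(z-b_a(w))^s\Big).
\end{equation}
Here all functions are holomorphic, $E_a\ne0$, $b_a(\bc)=a$ and $\epsilon_{a,s}(\bc)=0$. Put $\Lambda=(\epsilon_{a,s})_{a\in\Pi,\,0\le s<d_a}$ and $M=\Lambda^{-1}(0)$. So $M$ is the set of parameters for which all points of $\Pi$ persist with their multiplicities. At $w\in M$, differentiating \eqref{weier} gives
\begin{equation}\label{dweier}
\frac{\partial_uG_w(z)}{E_a(w,z)}=\sum_{s<d_a}\partial_u\epsilon_{a,s}\,(z-b_a)^s-(d_a+1)\,\partial_ub_a\,(z-b_a)^{d_a}+O\big((z-b_a)^{d_a+1}\big).
\end{equation}
Thus, up to a linear isomorphism of the target, $D\Lambda(w)$ sends $u$ to the jets of $\partial_uG_w/DG_w$ modulo $(z-b_a(w))^{d_a}$, $a\in\Pi$.

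The next three theorems concern reduced deformations. Their conclusions are unaffected by a holomorphic change of parameter.

\begin{ThmA}
Near $\bc$, the set $M$ is a complex submanifold with tangent space $\ker D\Lambda(\bc)$ at $\bc$.
\end{ThmA}

\begin{ThmB}
The derivative $D\Lambda(\bc)$ is surjective.
\end{ThmB}

\begin{ThmC}
The map $u\mapsto\big(D\Lambda(\bc)u,(\partial_u\kappa_a)_{a\in\Gamma}\big)$ is surjective, and every attracting petal at a point of $\Pi$ meets $P$.
\end{ThmC}

\begin{proof}[Proof of Theorem~\ref{thm:several} and of the Main Theorem]
Choose $N$ so that $\Phi_\bw$ is reduced. The integer $d$ at each limit point is the same for $g$ and $g^N$. Theorem C for $\Phi_\bw$ gives (2). Together with Lemma~\ref{lem:H}, it also gives (1) for $\Phi_\bw$. So, up to a coboundary for $g^N$ and terms vanishing to order $d$, every germ $R$ along $\bigcup\cO_i$ has the form \eqref{chain}. A coboundary for $g^N$ is one for $g$, and $(g^*)^jY-Y$ is a coboundary for $g$. Hence $[R]=[Y_{u_1+\dots+u_N}]$, which proves (1).

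If $\nu=1$, then (1) and Lemma~\ref{lem:H} give $r(\cO)=1$ and $\mu(Y_1)\ne0$. For $\kappa=1$ this says that $D^2g^q(a_0)\ne0$ and $Q(a_0)\ne0$. For $\kappa\ne1$ it says that $\kappa'(c_1)\ne0$, and we use \eqref{kappa'}. In both cases \eqref{trans} holds.
\end{proof}

\subsection{Averaging speeds}\label{ss:average}
Suppose that a motion over $\D_\eps$ is bounded by $C$. For $x\neq y$, the function $(h_\lambda(x)-h_\lambda(y))/(3C)$ takes values in the punctured unit disc. So by the Cauchy and Schwarz--Pick estimates, the speed $v$ satisfies
\begin{equation}\label{modulus}
|v(x)|\le\frac C\eps,\qquad|v(x)-v(y)|\le\frac2\eps\,|x-y|\log\frac{3C}{|x-y|}.
\end{equation}
If a motion of $P$ has speed $v$, then its lift has speed
\[
\cA v=g^*v-Y_{v(\bc)}.
\]
By the lifting property and \eqref{modulus}, the functions $\cA^nv$ extend to a bounded equicontinuous family on $\overline P$. Hence a subsequence of the means $\frac1n\sum_{i<n}\cA^iv$ converges uniformly on $\overline P$. We call any such limit $v_*$ an \emph{average} of $v$. It satisfies $\cA v_*=v_*$, that is,
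\begin{equation}\label{average}
g^*v_*-v_*=Y_{v_*(\bc)}\quad\text{on }\overline P.
\end{equation}

\section{Smoothness of the persistence locus}\label{sec:A}

In \S\S\ref{sec:A}--\ref{sec:C} the deformation is reduced. We begin with two lemmas. The first is related to the polynomial corrections used in \cite[\S4.2]{LSvS}.

\begin{lemma}\label{lem:bounded}
Let $F(z)=z+\alpha z^{d+1}+O(z^{d+2})$ with $\alpha\ne0$, and let $x_{n+1}=F(x_n)$ be an infinite orbit converging to $0$. Let $R$ be holomorphic near $0$. If $v$ is a bounded function on the orbit with $F^*v-v=R$, then $\xi=\lim v(x_n)$ exists, and
\[
R(z)=-(d+1)\,\alpha\,\xi\,z^d+O(z^{d+1}).
\]
\end{lemma}

\begin{proof}
The function $\zeta(z)=-1/(d\alpha z^d)$ satisfies $\zeta(F(z))=\zeta(z)+1+O(z)$. Hence $\zeta(x_n)/n\to1$. It follows that $x_n^{d+1}=o(1/n)$ and $DF(x_n)=1-(1+1/d+o(1))/n$.

By \eqref{shift} for $s=-d,\dots,0$, there is a Laurent polynomial $L(z)=\sum_{s=-d}^0L_sz^s$ with $F^*L-L=R+O(z^{d+1})$. The numbers $e_n=v(x_n)-L(x_n)$ satisfy $e_{n+1}=DF(x_n)(e_n+o(1/n))$. So $n|e_{n+1}|\le(n-1)|e_n|+o(1)$ for large $n$, and therefore $e_n\to0$. Since $v$ is bounded, $L$ is a constant $\xi$. The formula for $R$ is \eqref{shift} with $s=0$.
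\end{proof}

\begin{lemma}\label{lem:motion}
Let $F_t$ be a holomorphic family of maps on a neighbourhood of $\overline P$ with $F_0=g$. Suppose that near each $a\in\Pi$ it has a fixed point $b_a(t)$ of multiplicity $d_a+1$, depending holomorphically on $t$. Let $w(t)\in\C^\nu$ be holomorphic with $w(0)=\bc$. Then
\[
h_t(c^i_n)=F_t^{n-1}(w^i(t))
\]
defines a holomorphic motion of $P$ over a small disc.
\end{lemma}

\begin{proof}
Suppose that $c^i_n\to a$. We claim that $h_t(c^i_n)$ is defined for all $n$ and converges to the continuation of $a$, uniformly for small $t$. For $a\in\Gamma$ this is clear. For $a\in\Pi$ write $F_t(z)=z+\alpha(t)(z-b_a(t))^{d_a+1}+\cdots$ and put
\[
\zeta_t(z)=-1/\big(d_a\,\alpha(t)(z-b_a(t))^{d_a}\big).
\]
There is $T$ such that, for small $t$, the inequality $\re\zeta_t(z)>T$ implies $\re\zeta_t(F_t(z))\geq\re\zeta_t(z)+1/2$. For $t=0$ some point of the orbit satisfies this inequality, and it then does so for all small $t$. This proves the claim. In particular $h_t\to\mathrm{id}$ uniformly on $P$ as $t\to0$.

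It remains to prove injectivity. Choose $\delta>0$ so that, for small $t$, the map $F_t$ is injective on the $\delta$-neighbourhood of $\Pi\cup\Gamma$. Choose $n_1$ so that $c^i_n$ lies in the $\delta/2$-neighbourhood for $n\ge n_1$, and put $P_1=\{c^i_n:n\le n_1\}$. The points of $P_1$ are isolated in $\overline P$. So for small $t$ we have $h_t(x)\ne h_t(y)$ whenever $x\in P_1$ and $y\in P\setminus\{x\}$. If $h_t(x)=h_t(y)$ with $x,y\notin P_1$, then by the choice of $\delta$ the same equality holds for their predecessors in $P$. Repeating this until one of the points lies in $P_1$, we obtain $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\mathrm{pr}$ be a linear projection of the target of $\Lambda$ onto the image of $D\Lambda(\bc)$. Near $\bc$, the set $M'=\{\mathrm{pr}\circ\Lambda=0\}$ is a submanifold with tangent space $\ker D\Lambda(\bc)$, and it contains $M$. Suppose that $M'\ne M$ as germs at $\bc$. Then there are a holomorphic arc $w(t)$ in $M'$ with $w(0)=\bc$ and an integer $m\geq1$ such that
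\[
\Lambda(w(t))=t^m\eta+O(t^{m+1}),\qquad\eta\ne0,\quad\mathrm{pr}(\eta)=0.
\]
Cover $\overline P$ by finitely many small disjoint discs. On the disc containing $a\in\Pi$ put
\[
F_t(z)=z+E_a(w(t),z)\,\big(z-b_a(w(t))\big)^{d_a+1},\qquad
R(z)=\frac{E_a(\bc,z)}{Dg(z)}\sum_{s<d_a}\eta_{a,s}(z-a)^s .
\]
On the other discs put $F_t=G_{w(t)}$ and $R=0$. By \eqref{weier},
\[
G_{w(t)}=F_t+t^m\,Dg\cdot R+O(t^{m+1}).
\]

Lemma~\ref{lem:motion} gives a motion $h_t$ with $h_t(\bc)=w(t)$ and $h_t\circ g=F_t\circ h_t$. Let $h_t^{(n)}$ be its successive lifts. We claim that at each point of $P$,
\[
h_t^{(n)}=h_t+t^mv_n+O(t^{m+1}),\qquad\text{where }v_0=0,\quad v_{n+1}=\cA v_n-R .
\]
Indeed, if this holds for $n$, then
\[
h^{(n)}_t(g(x))-G_{h^{(n)}_t(\bc)}(h_t(x))=t^m\,Dg(x)\,\big(\cA v_n(x)-R(x)\big)+O(t^{m+1}),
\]
and solving for the lift gives the claim for $n+1$.

By the lifting property and Cauchy's estimate, the $v_n$ are uniformly bounded on $P$. As $P$ is countable, a subsequence of the means $\frac1n\sum_{i<n}v_i$ converges pointwise to a bounded function $v$. It satisfies $v=\cA v-R$. With $u=v(\bc)$ this reads
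\[
g^*v-v=Y_u+R\quad\text{on }P.
\]
Every $a\in\Pi$ attracts a marked orbit, so $Y_u+R$ vanishes in $J$ by Lemma~\ref{lem:bounded}. By \eqref{dweier}, $D\Lambda(\bc)u+\eta=0$. Hence $\eta=\mathrm{pr}(\eta)=0$, a contradiction.
\end{proof}

\section{Unfolding the parabolic points}\label{sec:B}

In this section we prove Theorem B. Working with germs along $\Pi$, put
\[
\cY_0=\{Y_u:u\in\C^\nu\},\qquad\cY_n=\cY_0+g^*\cY_0+\dots+(g^*)^n\cY_0 .
\]
Since $g^*$ acts trivially on $J$, all these spaces have the same image $I\subset J$. By \eqref{dweier}, we have to show that $I=J$.

\medskip\noindent\textbf{Step 1.}
\emph{For each $a\in\Pi$ there is $Z_a\in\cY_1$ which vanishes to order exactly $d_a$ at $a$, and to order at least $d_{a'}+1$ at every other $a'\in\Pi$.}

Let $K\subset\C^\Pi$ be the subspace of those $\xi$ for which some $Z\in\cY_1$ satisfies
\[
Z(z)=-(d_a+1)\,\alpha_a\,\xi_a\,(z-a)^{d_a}+O\big((z-a)^{d_a+1}\big)\quad\text{at every }a\in\Pi.
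\]
It suffices to show that $K=\C^\Pi$. Taking $Z=g^*Y_u-Y_u$ and using \eqref{shift}, we see that $Y_u|_\Pi\in K$ for every $u$.

Given $\xi\in\C^\Pi$, choose a polynomial $v$ with $v|_\Pi=\xi$. It is Lipschitz on $P$, so $z+\lambda v(z)$ is a holomorphic motion of $P$ over a small disc. Applying $\cA$ changes the restriction to $\Pi$ by a vector of the form $Y_u|_\Pi$. Hence an average of $v$ satisfies $v_*|_\Pi\in\xi+K$. On the other hand, \eqref{average} and Lemma~\ref{lem:bounded} show that $v_*|_\Pi\in K$, with $Z=Y_{v_*(\bc)}$. Therefore $\xi\in K$.

\medskip
Put $n=\max d_a$ and $N=n+3$. Let $\Lambda$, $M$ and $b_a$ now refer to the reduced family $\Phi_\bw=G_{w_1}\circ\dots\circ G_{w_N}$. By Lemma~\ref{lem:iterate}, Theorem A and \eqref{chain}, $M$ is a submanifold of $W^N$ near $\bw_0$. Its tangent space at $\bw_0$ is
\[
\{\bu:\ Y_{u_1+\dots+u_N}=0\text{ in }J\},
\]
so its codimension is $\dim I$. Since $\Lambda$ vanishes on $M$,
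\begin{equation}\label{rank}
\operatorname{rank}D\Lambda(\bw)\le\dim I\qquad\text{for all }\bw\in M\text{ near }\bw_0.
\end{equation}

\medskip\noindent\textbf{Step 2.}
\emph{The map $\bw\mapsto\big(w_3,\dots,w_N,(b_a(\bw))_{a\in\Pi}\big)$, restricted to $M$, is a submersion at $\bw_0$.}

Any $u_3,\dots,u_N$ can be completed to a tangent vector of $M$ by taking $u_1=-\sum_{j\ge3}u_j$ and $u_2=0$. Next, write $Z_a=g^*Y_{u_1}+Y_{u_2}$ and take $\bu=(u_1,u_2,0,\dots,0)$. Then \eqref{chain} equals $(g^*)^{N-2}Z_a$, which has the vanishing properties stated for $Z_a$ in Step 1. By \eqref{dweier}, $\bu$ is tangent to $M$, $\partial_\bu b_a\ne0$, and $\partial_\bu b_{a'}=0$ for $a'\neq a$. The images of these two kinds of vectors span the target.

\medskip\noindent\textbf{Step 3.}
\emph{$J_a\subset I$ for every $a\in\Pi$.}

Put $d=d_a$ and $J'=\bigoplus_{a'\ne a}J_{a'}$, and let $I'$ be the projection of $I$ to $J'$. Consider
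\[
Z_{a,i}=(g^*-1)^iZ_a\in\cY_n,\qquad0\le i<d .
\]
These germs vanish in $J'$. By \eqref{shift}, $Z_{a,i}$ has order exactly $(i+1)d$ at $a$; here we use that for $d\ge2$ no multiple of $d$ equals $d+1$. So they are linearly independent near $a$, and their Wronskian is not identically zero. Choose $b$ close to $a$ where the Wronskian does not vanish. The $Z_{a,i}$ then span the space $J_b$ of germs at $b$ modulo $(z-b)^d$. Consequently, the image of $\cY_n$ in $J_b\oplus J'$ has dimension $d+\dim I'$.

By Step 2, if $b$ is close enough to $a$, there is $\bw=(w_1,w_2,\bc,\dots,\bc)\in M$ near $\bw_0$ with $b_a(\bw)=b$ and $b_{a'}(\bw)=a'$ for $a'\ne a$. For $\bu$ with $u_1=u_2=0$, the chain rule at this $\bw$ gives
\[
\frac{\partial_\bu\Phi_\bw}{D\Phi_\bw}=\sum_{j=3}^N(g^*)^{N-j}Y_{u_j},
\]
and these fields fill $\cY_n$. So \eqref{dweier} shows that $\operatorname{rank}D\Lambda(\bw)\ge d+\dim I'$. Comparing with \eqref{rank},
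\[
\dim(I\cap J_a)=\dim I-\dim I'\ge d=\dim J_a .
\]
Hence $J_a\subset I$. Thus $I=J$, and Theorem B is proved.\qed

\section{Attracting points and petals}\label{sec:C}

In this section we prove Theorem C, returning to the notation of \S\ref{sec:outline}. Let $v$ be the speed of a motion of $P$, and put $u_i=\cA^iv(\bc)$. The sequence $u_i$ is bounded, and
\begin{equation}\label{duhamel}
\cA^nv=(g^*)^nv-S_n,\qquad S_n=\sum_{i<n}(g^*)^{n-1-i}Y_{u_i}.
\end{equation}
Let $v_*$ be an average of $v$, taken along a subsequence $n_k$, and put $u=v_*(\bc)$. By \eqref{average}, Lemma~\ref{lem:bounded} and \eqref{dweier},
\begin{equation}\label{inkernel}
D\Lambda(\bc)u=0 .
\end{equation}

\subsection{The multipliers}
Near $a\in\Gamma$, express points and vector fields in a Koenigs coordinate $\zeta$, so that $g(\zeta)=\kappa_a\zeta$. For $x\in P$ near $a$, put $\phi_x(v)=(v(x)-v(0))/x$. Then
\[
\phi_x(g^*v)=\phi_{\kappa_ax}(v),\qquad\phi_x(Y_{u_i})=\partial_{u_i}\kappa_a/\kappa_a+O(|x|).
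\]
Fix $x$ and apply $\phi_x$ to \eqref{duhamel}. The left side is bounded in $n$, and the error terms form a convergent geometric series. Dividing by $n$, we obtain
\begin{equation}\label{mult}
\frac{\partial_u\kappa_a}{\kappa_a}=\lim_{k\to\infty}\frac1{n_k}\,\phi_{\kappa_a^{n_k}x}(v).
\end{equation}

We now use the classical quasiconformal deformation which changes a multiplier \cite{DH}. Fix $a\in\Gamma$ and a small $\delta>0$. Let $h_\lambda(\zeta)=\zeta|\zeta/\delta|^\lambda$ on the disc $|\zeta|<\delta$ about $a$, and let $h_\lambda$ be the identity elsewhere. This is a holomorphic motion over $\D_1$, with speed $\zeta\log|\zeta/\delta|$ on that disc. For this motion, \eqref{mult} gives $\partial_u\kappa_a=\kappa_a\log|\kappa_a|\ne0$, and $\partial_u\kappa_{a'}=0$ for the other $a'\in\Gamma$. Together with \eqref{inkernel} and Theorem B, this proves the first assertion of Theorem C.

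\subsection{The petals}
Let $X$ be the space of functions $v$ on $P$ with $g^*v=v$. It has dimension $\nu$. By Lemma~\ref{lem:motion} with $F_t=g$, every $v\in X$ is the speed of a motion. Take averages along a common subsequence, so that $v\mapsto v_*$ is linear on $X$.

For $v\in X$ and $a\in\Gamma$ we have $v(a)=0$, and $\phi_{\kappa_a^nx}(v)$ is independent of $n$. By \eqref{inkernel} and \eqref{mult}, $v_*(\bc)$ lies in the kernel of the surjective map of Theorem C. Hence $X_0=\{v\in X:v_*(\bc)=0\}$ satisfies
\begin{equation}\label{count}
\dim X_0\ge\#\Gamma+\sum_{a\in\Pi}d_a .
\end{equation}
Let $v\in X_0$. By \eqref{average}, $v_*=0$ on $P$. By \eqref{duhamel}, $S_n=v-\cA^nv$ on $P$. So the $S_n$ are bounded on $P$, and their means converge there to $v$ along the subsequence.

Consider a petal which meets $P$, with a Fatou coordinate $\tau$. Then $g$ becomes $\tau\mapsto\tau+1$ on a right half-plane. Moreover $\tau/\zeta\to1$ and $d\tau/d\zeta\to1$ at infinity in sectors about the positive axis, where $\zeta$ is as in the proof of Lemma~\ref{lem:bounded}; see \cite[\S10]{Mi}. In the coordinate $\tau$, the fields $Y_{u_i}$ are therefore $O(|\tau|^{1+1/d_a})=O(|\tau|^2)$ in such sectors, uniformly in $i$.

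Take a half-strip $\{\re\tau>T,\ |\im\tau|<T\}$, with $T$ large, containing the tails of all marked orbits in this petal. On it, Cauchy's estimate bounds the fourth derivatives of the $Y_{u_i}$ by $C(\re\tau)^{-2}$. Summing, we get $|S_n^{(4)}(\tau)|\le C'/\re\tau$. As the $S_n$ are bounded on $P$, they are locally bounded in the half-strip. So along a further subsequence their means converge to a holomorphic field $S$, which equals $v$ on $P$.

From $S_{n+1}=g^*S_n+Y_{u_n}$ and $v_*(\bc)=0$ we get $g^*S=S$. Thus $S$ is $1$-periodic, and $S^{(4)}\to0$ as $\re\tau\to\infty$. So $S$ is a periodic polynomial, hence constant.

In a Koenigs coordinate at $a\in\Gamma$, the second derivatives $S_n''$ are uniformly bounded. The same argument gives a holomorphic field $S$ near $0$ with $S=v$ on $P$ and $S(\kappa_a\zeta)=\kappa_aS(\zeta)$. So $S$ is a multiple of $\zeta$.

It follows that $v\in X_0$ is determined by one constant for each point of $\Gamma$ and one for each petal meeting $P$. By \eqref{count}, at least $\sum d_a$ petals meet $P$. This is the total number of attracting petals, so Theorem C is proved.\qed

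\section{Application to irrationally indifferent cycles}\label{sec:elliptic}

Strict separation leaves room to perturb a motion before each lift. The argument is in the spirit of Douady's use of polynomial-like perturbations to count indifferent cycles \cite{Do}. We use S{\l}odkowski's theorem \cite{Sl}: a holomorphic motion of a subset of the sphere over a disc extends to a motion of the whole sphere over the same disc.

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Put $g=f+c$, $Y=1/Df$ and $\Omega'=\{x\in\Omega\setminus\{0\}:g(x)\in\Omega\}$. Let $\mu$ be the functional of Lemma~\ref{lem:H}, and choose a polynomial $v$ with $\mu(v)\ne0$. After multiplying $v$ by a small constant, its Lipschitz constant $\theta$ on $\overline\Omega$ satisfies $\theta<1$ and $\overline{B(0,(1+\theta)\diam\Omega)}\subset V$. Put $\psi_\lambda(z)=z+\lambda v(z)$.

We construct holomorphic motions $h^{(n)}_\lambda$ of $\C$ over $\D_1$ which are the identity outside $\Omega$, starting from $h^{(0)}_\lambda=\mathrm{id}$. Such a motion maps $\overline\Omega$ into itself. For $x\in\Omega'$ we have $g(x)\ne c$, so the function
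\[
\lambda\mapsto\psi_\lambda\big(h^{(n)}_\lambda(g(x))\big)-\psi_\lambda\big(h^{(n)}_\lambda(c)\big)
\]
maps $\D_1$ into $V\setminus\{0\}$, and sends $0$ to $f(x)$. Let $h_\lambda^{(n+1)}(x)\in\Omega\setminus\{0\}$ be its lift under the covering $f$ which starts at $x$. If the lifts for $x$ and $y$ agree at some $\lambda$, then $g(x)=g(y)$, and uniqueness of lifts gives $x=y$. So $h_\lambda^{(n+1)}$ is a holomorphic motion of $\Omega'$ with values in $\Omega$. Extend it by the identity outside $\Omega$, and then to $\C$ by S{\l}odkowski's theorem.

The speeds $v_n$ satisfy \eqref{modulus} on $\overline\Omega$ with constants independent of $n$, and
\[
v_0=0,\qquad v_{n+1}=g^*(v_n+v)-\big(v_n(c)+v(c)\big)\,Y\quad\text{on }\Omega'.
\]
Near each $a\in\cO$ we have $|g^q(z)-a|\le|z-a|+C|z-a|^2$. So there is $\delta>0$ such that, for every $n$, the first $n$ iterates of $B(a,\delta/n)$ stay in $\Omega'$. By the recursion, $v_n$ is holomorphic on this disc. Cauchy's estimate and \eqref{modulus} give $v_n'(a)=O(\log n)$, and hence $\mu(v_n)=O(\log n)$.

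If $\kappa'(c)=0$, then $\mu(Y)=0$, and the recursion gives $\mu(v_n)=n\mu(v)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CJK1} T.~Chen, Y.~Jiang and L.~Keen, \emph{Cycle doubling, merging and renormalization in the tangent family}, arXiv:1708.01808.
\bibitem{CJK2} T.~Chen, Y.~Jiang and L.~Keen, \emph{Transversality at virtual centers}, arXiv:2610.28433.
\bibitem{Do} A.~Douady, \emph{Syst\`emes dynamiques holomorphes}, S\'eminaire Bourbaki, Ast\'erisque \textbf{105--106} (1983).
\bibitem{DH} A.~Douady and J.~H.~Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publ. Math. Orsay, 1984--1985.
\bibitem{Ep1} A.~Epstein, \emph{Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality}, arXiv:math/9902158.
\bibitem{Ep2} A.~Epstein, \emph{Transversality in holomorphic dynamics}, manuscript.
\bibitem{Le} G.~Levin, \emph{Multipliers of periodic orbits in spaces of rational maps}, Ergodic Theory Dynam. Systems \textbf{31} (2011); arXiv:0809.0379.
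\bibitem{LSvS1} G.~Levin, W.~Shen and S.~van Strien, \emph{Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps}, Nonlinearity \textbf{33} (2020); arXiv:1902.06732. Earlier version: arXiv:1611.10056.
\bibitem{LSvS} G.~Levin, W.~Shen and S.~van Strien, \emph{Transversality in the setting of hyperbolic and parabolic maps}, J. Anal. Math. \textbf{141} (2020); arXiv:1901.09941.
\bibitem{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton University Press, 2006.
\bibitem{PM1} R.~P\'erez-Marco, \emph{Sur une question de Dulac et Fatou}, C. R. Acad. Sci. Paris S\'er. I \textbf{321} (1995), 1045--1048.
\bibitem{PM2} R.~P\'erez-Marco, \emph{Fixed points and circle maps}, Acta Math. \textbf{179} (1997), 243--294.
\bibitem{Sl} Z.~S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. \textbf{111} (1991), 347--355.
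\end{thebibliography}
\end{document}
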